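\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{coro}[lemma]{Corollary}
\newtheorem*{Mtheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{Def}[lemma]{Definition}
\newtheorem{rema}[lemma]{Remark}
\newtheorem{Ex}[lemma]{Example}

\DeclareMathOperator{\GR}{GR}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Gr}{Gr}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\numberwithin{equation}{section}

\title{The dimension of the variety of tensors\\ of bounded geometric rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
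The dimension and the largest irreducible components of the variety of tensors of geometric rank at most $r$ are determined for every $r$, in every order, format and characteristic. As an application, the exact number of summands is found for which the addition of rank one tensors becomes a flat morphism.
\end{abstract}

\section{Introduction}

A tensor in this paper is a multilinear form $T(x_1,\dots,x_d)$ on a product of finite-dimensional spaces. Its geometric rank is the codimension of the set of tuples $(x_1,\dots,x_{d-1})$ for which the linear form $T(x_1,\dots,x_{d-1},\cdot)$ is zero. Informally, a tensor has small geometric rank if the corresponding multiplication has unexpectedly many zero products. This invariant was introduced by Kopparty, Moshkovitz and Zuiddam \cite{KMZ}, who used it to compute the border subrank of matrix multiplication. It is closely connected with the slice rank, the partition rank and the analytic rank (see \cite{CY,CM,Lov,Nas}).

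Tensors of geometric rank at most $r$ form a closed subset $\cG_r$ of the space of all tensors. For $d=2$ this is the usual determinantal variety. For $d\ge3$ it is reducible whenever it is a nonzero proper subset, and neither a parametrization nor a list of its components is known in general.

Here is what is known about these varieties. Their study was begun by Geng and Landsberg \cite{GL}, who classified the tensors of order three and geometric rank two. Geng \cite{Geng} classified the tensors of order three and geometric rank three, described the tensors of geometric rank one in every order, and introduced primitive tensors. Dole\v{z}\'alek, Pielasa and Wu \cite{DPW} recently studied cubic tensors whose geometric rank is not maximal and found new examples of them. A full classification would include that of linear spaces of matrices of bounded rank, which has been carried out only up to rank four \cite{HL}; families of such spaces are studied in \cite{CI}. To our knowledge, outside the range of these classifications even the dimension of $\cG_r$ has remained unknown. Related dimension problems, for hypersurfaces with a large singular locus and for tuples of hypersurfaces with excess intersection, were considered by Slavov \cite{Sl} and Tseng \cite{Ts}.

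We find the dimension of $\cG_r$ in all cases. If the spaces have dimensions $n_1\le\dots\le n_d$ and $r<n_1$, then $\cG_r$ has codimension
$$(n_1-r)(n_2\cdots n_d-r),$$
the same as the variety of $n_1\times n_2\cdots n_d$ matrices of rank at most $r$. We also list the components of maximal dimension and show that all sufficiently large components consist of tensors of slice rank at most $r$. No classification is used. The main tool is a multilinear version of Castelnuovo's bound for the number of quadrics containing a variety. We then apply the result to linear spaces of tensors of large rank, to tensors of small analytic rank, and to sums of rank one tensors.

\section{Background on geometric rank}

This section fixes the notation and collects the standard facts used later.

We work over an algebraically closed field $K$ of arbitrary characteristic. All sets whose dimensions we estimate are constructible by Chevalley's theorems, and the dimension of such a set is that of its closure. A property holds for a {\it general} point of an irreducible variety if it holds on a dense open subset. An empty product equals $1$. The Grassmannian of $u$-dimensional subspaces of $V$ is denoted by $\Gr(u,V)$.

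Let $d\ge3$ and let $V_1,\dots,V_d$ be spaces of dimensions $n_1,\dots,n_d$. A {\it tensor of format} $(n_1,\dots,n_d)$ is a multilinear form on $V_1\times\dots\times V_d$. We denote the space of these tensors by $\cT$. A {\it slice} of $T$ in direction $i$ is the form on $\prod_{j\ne i}V_j$ obtained by substituting a fixed vector of $V_i$. Let $Z_i(T)\subset\prod_{j\ne i}V_j$ be the common zero set of all these slices. Each irreducible component of $Z_i(T)$ is stable under the scaling of each factor. In particular, it contains the origin.

We recall the argument of \cite{KMZ} that compares the sets $Z_i(T)$.

\begin{lemma}\label{kernels}
Let $B_y$ be a bilinear form on $A\times A'$ that depends polynomially on a point $y$ of an affine space $Y$. Then the sets
$$\{(y,a)\mid B_y(a,\cdot)=0\}\subset Y\times A\quad\mbox{and}\quad \{(y,a')\mid B_y(\cdot,a')=0\}\subset Y\times A'$$
have the same codimension and the same number of components of maximal dimension.
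\end{lemma}
\begin{proof}
Let $C$ be a component of the locally closed set on which $B_y$ has rank $j$. Over $C$, each of the two sets is a vector subbundle of corank $j$, so it is irreducible of codimension $\codim C+j$. In both cases the components of maximal dimension correspond to those $C$ for which this number is minimal.
\end{proof}

Regarding $T$ as a family of bilinear forms on $V_i\times V_j$, we see that $\codim Z_i(T)$ does not depend on $i$.

\begin{Def}
The number $\GR(T)=\codim Z_i(T)$ is the {\it geometric rank} of $T$. We set $\cG_r=\{T\in\cT\mid \GR(T)\le r\}$.
\end{Def}

One has $\GR(T)\le\min n_i$, and $\GR(T)=0$ only for $T=0$. The dimension of $Z_i(T)$ equals its dimension at the origin, which is upper semicontinuous in $T$. Hence $\cG_r$ is closed. The same argument over $\mathbb Z$ shows that $\cG_r$ is the zero set of polynomials with integer coefficients that do not depend on $K$.

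For a subspace $U\subset V_i$, we write $T|_U$ for the restriction of $T$ to $U$ in the $i$-th argument. If $H\subset V_i$ is a hyperplane, then $Z_i(T)$ is cut out of $Z_i(T|_H)$ by one homogeneous equation. Therefore
\begin{equation}\label{hyper}
\GR(T)-1\le\GR(T|_H)\le\GR(T).
\end{equation}
Suppose that $\GR(T)=\rho$. A general slice in direction $i$ does not vanish on a given irreducible set of codimension less than $\rho$. Choosing $\rho$ slices one after another, we get
\begin{equation}\label{general}
\GR(T|_U)=\rho\quad\mbox{for general }U\in\Gr(\rho,V_i).
\end{equation}

We will also use three elementary facts about dimension.
\begin{enumerate}
\item[(D1)] Let $Z$ be an irreducible closed subset of codimension $c$ in a vector space, and let $L$ be an affine subspace. Then every component of $Z\cap L$ has codimension at most $c$ in $L$.
\item[(D2)] Let $B\subset(V\setminus0)\times X$ be constructible. Then $\dim\big(B\cap(U\times X)\big)\le\dim B-\codim U$ for general $U\in\Gr(u,V)$. Indeed, for $u\ge1$ the subspaces containing a given nonzero vector have codimension $\dim V-u$ in $\Gr(u,V)$, and for $u=0$ the intersection is empty.
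\item[(D3)] Let $Z$ be an irreducible closed subset of codimension $c\ge1$ in a vector space $W$. Then $E(Z)=\{v\in W\mid Z+Kv=Z\}$ is a proper linear subspace of $W$. If $v\notin E(Z)$, then the closure $Z'$ of the image of $Z$ in $W/Kv$ has codimension $c-1$. Indeed, if $\dim Z'<\dim Z$, then $Z$ is the full preimage of $Z'$, and so $v\in E(Z)$.
\end{enumerate}

\section{Some types of tensors}

In this section we cover $\cG_r$ by finitely many sets whose dimensions will be estimated separately.

\begin{Def}
For integers $0\le r_i\le n_i$, let $\cS(r_1,\dots,r_d)$ be the set of tensors that vanish on $V_1'\times\dots\times V_d'$ for some subspaces $V_i'\subset V_i$ of codimensions $r_i$. The {\it slice rank} of $T$ is the least value of $\sum r_i$ such that $T\in\cS(r_1,\dots,r_d)$. If $r_i=r$ and all other $r_j$ are zero, we denote $\cS(r_1,\dots,r_d)$ by $\cF_r^i$.
\end{Def}

The set $\cS(r_1,\dots,r_d)$ is the image of a subbundle of the trivial bundle with fibre $\cT$ over a product of Grassmannians, so it is closed and irreducible. By \eqref{hyper}, it lies in $\cG_r$ for $r=\sum r_i$. The set $\cF_r^i$ consists of the tensors that have rank at most $r$ as matrices of size $n_i\times\prod_{j\ne i}n_j$.

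The next notion is due to Geng \cite{Geng} for $d=3$. It goes back to the primitive spaces of matrices of Atkinson and Lloyd \cite{AL}.

\begin{Def}
A tensor $T$ is {\it primitive} if $\GR(T|_H)=\GR(T)$ for every $i$ and every hyperplane $H\subset V_i$. A tensor $T$ has {\it type} $(r_1,\dots,r_d;\rho)$ if $\GR(T)=\rho+\sum r_i$ and there are subspaces $V_i'\subset V_i$ of codimensions $r_i$ such that the restriction of $T$ to $V_1'\times\dots\times V_d'$ is primitive of geometric rank $\rho$.
\end{Def}

Every tensor has at least one type. To find it, pass to a hyperplane that lowers the geometric rank for as long as this is possible. By \eqref{hyper}, each step lowers the rank by exactly one. A tensor of type $(r_1,\dots,r_d;0)$ belongs to $\cS(r_1,\dots,r_d)$.

\begin{Def}
A subset $Z$ of a product $W_1\times\dots\times W_k$ of vector spaces is {\it spanning} if, for every $j$, its projection to $W_j$ spans $W_j$. For any subset $Z$, we denote by $t(Z)$ the dimension of the space of multilinear forms on $W_1\times\dots\times W_k$ that vanish on $Z$.
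\end{Def}

\begin{lemma}\label{span}
If $T$ is primitive of geometric rank $\rho$, then every component of codimension $\rho$ of $Z_i(T)$ is spanning.
\end{lemma}
\begin{proof}
Suppose that the projection of such a component $Z$ to $V_j$ lies in a hyperplane $H$. Then $Z\subset Z_i(T|_H)$, and $Z$ has codimension $\rho-1$ in the smaller ambient space. Hence $\GR(T|_H)<\rho$, a contradiction.
\end{proof}

\section{Primitive tensors}

In this section we show that primitive tensors depend on few parameters.

Castelnuovo's bound says that an irreducible nondegenerate projective variety of codimension $c$ lies on at most $\binom{c+1}2$ independent quadrics. It has a well known proof by repeated projection from points of the variety (see, for example, \cite{HK} for this method). We first adapt that proof to multilinear forms.

\begin{lemma}\label{cast}
Let $W_1,\dots,W_k$ be spaces of dimensions $l_1\le\dots\le l_k$, and let $Z\subset W_1\times\dots\times W_k$ be an irreducible closed subset of codimension $c$.
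\begin{enumerate}
\item[\rm(a)] One has $t(Z)\le c\,l_2\cdots l_k$.
\item[\rm(b)] If $k\ge2$ and $Z$ is spanning, then $t(Z)\le\binom{c+1}2\,l_3\cdots l_k$.
\end{enumerate}
\end{lemma}
\begin{proof}
We prove each part by induction on $c$. For $c=0$ we have $t(Z)=0$. If $c\ge1$, there is $j$ such that $W_j\not\subset E(Z)$. Take $v\in W_j\setminus E(Z)$, replace $W_j$ by $W_j/Kv$, and let $Z'$ be the closure of the image of $Z$. It has codimension $c-1$ by (D3).

On the space of multilinear forms vanishing on $Z$, consider the linear map $\varepsilon$ that substitutes $v$ for the $j$-th argument. Its kernel is the space of multilinear forms vanishing on $Z'$. Thus
\begin{equation}\label{step}
t(Z)=\operatorname{rank}\varepsilon+t(Z').
\end{equation}
Passing to $W_j/Kv$ increases neither the product of the $k-1$ largest dimensions nor the product of the $k-2$ largest ones. Since $\operatorname{rank}\varepsilon\le\prod_{i\ne j}l_i\le l_2\cdots l_k$, part (a) follows.

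If $Z$ is spanning, we can choose $v$ in the projection of $Z$ to $W_j$. The fibre of $Z$ over $v$ is then nonempty. By (D1), it has a component of codimension at most $c$ in $\prod_{i\ne j}W_i$. All forms in the image of $\varepsilon$ vanish on this component, so $\operatorname{rank}\varepsilon\le c\,l_3\cdots l_k$ by part (a). The set $Z'$ is again spanning, and hence $t(Z')\le\binom c2\,l_3\cdots l_k$ by induction. Now (b) follows from \eqref{step}.
\end{proof}

We need a similar bound for certain linear sections of $Z$. These sections may be reducible and their components need not be spanning, so a separate argument is required.

\begin{lemma}\label{sect}
Let $X=W_1\times\dots\times W_k$, where $k\ge1$ and the factors have dimensions $l_1\le\dots\le l_k$. Let $Z\subset V\times W_1\times\dots\times W_k$ be an irreducible closed spanning subset of codimension $c\le\min(\dim V,l_1)$ that is stable under the scaling of $V$. Let $P$ be the closure of its projection to $V$, and suppose that $c=0$ or $\codim P<c$. Then, for general $U\in\Gr(c,V)$, the subset $Z_U=Z\cap(U\times X)$ of $U\times X$ satisfies
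$$t(Z_U)\le\binom{c+1}2\,l_2\cdots l_k.$$
\end{lemma}
\begin{proof}
We use induction on $c$. If $c=0$, then $U=0$ and $t(Z_U)=0$. Let $c\ge1$.

Suppose first that $V\subset E(Z)$. Then $Z=V\times\bar Z$, where $\bar Z\subset X$ is irreducible and spanning of codimension $c$, and $t(Z_U)=c\,t(\bar Z)$. If $k=1$, then $t(\bar Z)=0$. If $k\ge2$, the assertion follows from Lemma \ref{cast}(b) and the inequality $c\le l_2$.

Suppose now that $V\not\subset E(Z)$. The function $U\mapsto t(Z_U)$ is constructible, so it takes a constant value $\theta$ on a dense open subset of $\Gr(c,V)$. Consider the variety
$$I=\{(e,U)\mid e\in P\setminus0,\ U\in\Gr(c,V),\ e\in U\}.$$
It is irreducible, being a Grassmann bundle over $P\setminus0$. It maps onto $\Gr(c,V)$, because $P$ is a closed cone of codimension less than $c$. Therefore $t(Z_U)=\theta$ for general $e\in P$ and general $U$ containing $e$.

Fix such a general $e$. Since $P$ is irreducible and spans $V$, we may also assume that $e$ lies in the projection of $Z$, that $e\notin E(Z)$, and that $e\notin E(P)$ if $P\ne V$. Set $V'=V/Ke$, let $\pi:V\times X\to V'\times X$ be the projection, and let $Z'$ be the closure of $\pi(Z)$. This set is irreducible, spanning and stable under the scaling of $V'$. By (D3), it has codimension $c-1$, and the closure of its projection to $V'$ has codimension $\max(\codim P-1,0)$. The last number is less than $c-1$ unless $c-1=0$. So the induction hypothesis applies to $Z'$.

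Let $U$ be a general $c$-dimensional subspace containing $e$. Then $U'=U/Ke$ is general in $\Gr(c-1,V')$. We claim that a multilinear form on $U'\times X$ vanishing on $\pi(Z_U)$ vanishes on $Z'_{U'}$. Note that $\pi(Z_U)=\pi(Z)\cap(U'\times X)$. The constructible set $Z'\setminus\pi(Z)$ has dimension less than $\dim Z'$. By (D2), its intersection with $(U'\setminus0)\times X$ has dimension less than $\dim Z'-\codim U'$. By (D1), every component of $Z'_{U'}$ has dimension at least $\dim Z'-\codim U'$. Hence every component of $Z'_{U'}$ lies either in the closure of $\pi(Z_U)$ or in $0\times X$. All multilinear forms vanish on $0\times X$, and the claim follows.

Finally, consider the map $f\mapsto f(e,\cdot)$ on the $\theta$-dimensional space of multilinear forms on $U\times X$ vanishing on $Z_U$. By the claim and the induction hypothesis, its kernel has dimension at most $\binom c2\,l_2\cdots l_k$. The forms in its image vanish on the fibre of $Z$ over $e$, which has a component of codimension at most $c$ in $X$. By Lemma \ref{cast}(a), the image has dimension at most $c\,l_2\cdots l_k$. Adding the two estimates gives the required bound for $\theta$.
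\end{proof}

We now count primitive tensors by restoring their slices from a smaller tensor. Counting equations that have to vanish on a component of the zero set of the previous ones is a standard method, used for instance in \cite{Ts}. We apply it in two directions in turn.

\begin{prop}\label{prim}
Let $1\le\rho<m_1\le\dots\le m_d$. The set $\cP$ of primitive tensors of format $(m_1,\dots,m_d)$ and geometric rank $\rho$ satisfies
$$\dim\cP\le\rho^2\,m_3\cdots m_d+(m_1+m_2-2\rho)\binom{\rho+1}2\,m_4\cdots m_d.$$
\end{prop}
\begin{proof}
In this proof $\dim V_i=m_i$. Set $X=V_3\times\dots\times V_d$ and $\tau=\binom{\rho+1}2\,m_4\cdots m_d$. Given $\rho$-dimensional subspaces $U_1\subset V_1$ and $U_2\subset V_2$, write $T'=T|_{U_1}$ and $T''=T'|_{U_2}$. Call $T\in\cP$ {\it good} for the pair $(U_1,U_2)$ if
\begin{itemize}
\item $\GR(T')=\GR(T'')=\rho$;
\item the union $C(T')\subset U_1\times X$ of all components of codimension $\rho$ of $Z_2(T')$ satisfies $t\big(C(T')\big)\le\tau$.
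\end{itemize}

We first show that every $T\in\cP$ is good for a dense set of pairs. By \eqref{general}, the first condition holds if we choose a general $U_1$ and then a general $U_2$. For the second condition, take a component $Z\subset V_1\times X$ of $Z_2(T)$ of codimension $\rho$. It is spanning by Lemma \ref{span}. The closure $P$ of its projection to $V_1$ has codimension less than $\rho$. Indeed, otherwise $Z=P\times X$, and then $T=0$ because $P$ spans $V_1$. So Lemma \ref{sect} gives $t(Z_{U_1})\le\tau$ for general $U_1$. Every component of $Z_{U_1}$ has codimension at most $\rho$ in $U_1\times X$ by (D1), and lies in $Z_2(T')$, which has codimension $\rho$. Hence $Z_{U_1}\subset C(T')$, and the second condition holds.

Now fix $(U_1,U_2)$ and let $\cP_0\subset\cP$ be the set of tensors that are good for this pair. The set $\cP$ is stable under $GL(V_1)\times GL(V_2)$. By the previous paragraph, $\cP_0$ is dense in every orbit of this group in $\cP$. So $\dim\cP=\dim\cP_0$. We estimate the fibres of the maps $T\mapsto T'$ and $T'\mapsto T''$, defined on $\cP_0$ and on its image respectively.

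Fix $T'$. A tensor $T\in\cP_0$ with this restriction is determined by its $m_1-\rho$ slices along a fixed basis of a complement to $U_1$. Let $Z$ be a component of $Z_1(T)$ of codimension $\rho$. These slices vanish on $Z$, and $t(Z)\le\tau$ by Lemmas \ref{span} and \ref{cast}(b). Since $Z_1(T)\subset Z_1(T')$ and $\GR(T')=\rho$, the set $Z$ is one of the finitely many components of $Z_1(T')$. Thus the fibre over $T'$ lies in a finite union of affine spaces of dimension at most $(m_1-\rho)\tau$.

Fix $T''$. A tensor $T'$ with this restriction is determined by $m_2-\rho$ slices in the second direction. They vanish on $C(T')$, and $t\big(C(T')\big)\le\tau$. Since $\GR(T'')=\rho$, the set $C(T')$ is a union of components of $Z_2(T'')$, so there are finitely many possibilities for it. Thus the fibre over $T''$ has dimension at most $(m_2-\rho)\tau$.

The tensors $T''$ lie in a space of dimension $\rho^2\,m_3\cdots m_d$, and the proposition follows.
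\end{proof}

\section{Tensors of an arbitrary type}

In this section we pass from primitive tensors to all tensors. From now on $2\le n_1\le\dots\le n_d$, and we write
$$n=n_1,\qquad N=n_2\cdots n_d.$$
Fix a type $(r_1,\dots,r_d;\rho)$. Set $s=\sum r_i$ and $r=s+\rho$, and suppose that $w=n-r$ is positive. Put $m_i=n_i-r_i$ and $M=m_1\cdots m_d$. The numbers $m_i$ need not be in increasing order. They satisfy
\begin{equation}\label{mi}
m_i=(n_i-n)+w+\rho+\sum_{j\ne i}r_j.
\end{equation}
In particular, $m_i>\rho$ for all $i$.

Let $Y\subset\cT$ be the set of tensors of this type; we may assume that it is nonempty. Let $p$ be the dimension of the set of primitive tensors of format $(m_1,\dots,m_d)$ and geometric rank $\rho$. To obtain an element of $Y$, one chooses the subspaces $V_i'$, a primitive tensor on them, and an extension of it. Hence
\begin{equation}\label{count}
\dim Y\le D+p,\qquad\mbox{where }D=\sum_ir_im_i+nN-M.
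\end{equation}

\begin{lemma}\label{Dlem}
One has $D\le s(N+w+\rho)-\sum_ir_i(n_i-n)-\sum_{j<i}r_ir_j$.
\end{lemma}
\begin{proof}
We have $nN-M=\sum_ir_iQ_i$, where $Q_i=m_1\cdots m_{i-1}n_{i+1}\cdots n_d$. Fix $i$ with $r_i\ge1$. Then
$$\prod_{l\ne i}n_l\le N-2(n_i-n).$$
For $i=1$ this is an equality. For $i>1$ the left side equals $N-(n_i-n)\prod_{l\ne1,i}n_l$, and the last product is at least $2$ because $d\ge3$.

To get $Q_i$ from $\prod_{l\ne i}n_l$, replace $n_j$ by $m_j$ successively for all $j<i$. The step with index $j$ decreases the product by $r_j$ times a product of $d-2$ factors with indices $l\ne i,j$. If $r_j\ge1$, each such factor is at least $m_l\ge w+r_i+r_j\ge3$ by \eqref{mi}. Therefore
$$Q_i\le N-2(n_i-n)-3\sum_{j<i}r_j.$$
Substituting this inequality and \eqref{mi} in $D=\sum_ir_i(m_i+Q_i)$, we get the assertion.
\end{proof}

\begin{lemma}\label{plem}
If $\rho\ge1$, then $p\le\rho N-s(w+\rho)$.
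\end{lemma}
\begin{proof}
Let $m_a\le m_b\le m_c$ be the three smallest of the numbers $m_i$, with distinct indices $a,b,c$. Let $\mu\ge1$ be the product of the others. The bound of Proposition \ref{prim} can be rewritten as
\begin{equation}\label{rewr}
p\le\frac\rho2\left(\frac M{m_a}+\frac M{m_b}\right)-\frac{\rho\mu}2\,(m_a+m_b-2\rho)(m_c-\rho-1).
\end{equation}

The number $M/m_a$ is obtained from $\prod_{l\ne a}n_l\le N$ by replacing $n_j$ by $m_j$ successively for all $j\ne a$. If $r_j\ge1$, then $m_l\ge w+\rho+r_j\ge3$ for all $l\ne j$, so the step with index $j$ decreases the product by at least $3r_j$. Thus $M/m_a\le N-3(s-r_a)$, and similarly $M/m_b\le N-3(s-r_b)$. Since $r_a+r_b\le s$, the first term in \eqref{rewr} is at most $\rho N-\frac32\rho s$.

By \eqref{mi}, we have $m_a+m_b-2\rho\ge2w+s$, and consequently $m_c-\rho\ge w+\frac s2\ge1$. So the term subtracted in \eqref{rewr} is at least $\left(w+\frac s2\right)\left(w+\frac s2-1\right)$. Using $\frac32\rho s\ge\rho s+\frac s2$, we obtain
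\begin{align*}
p&\le\rho N-\rho s-\frac s2-\left(w+\frac s2\right)\left(w+\frac s2-1\right)\\
&=\rho N-s(w+\rho)-w(w-1)-\frac{s^2}4.\qedhere
\end{align*}
\end{proof}

\begin{coro}\label{types}
If $\rho\ge1$, then $\dim Y\le rN$. If $\rho=0$, then
$$\dim Y\le r(N+n-r)-\sum_ir_i(n_i-n)-\sum_{j<i}r_ir_j.$$
\end{coro}
\begin{proof}
Combine \eqref{count} with Lemmas \ref{Dlem} and \ref{plem}. For $\rho=0$ one has $p=0$ and $s=r$.
\end{proof}

\section{Main Theorem}

We can now state the result, derive its consequences and illustrate it in two series of formats.

\begin{Mtheorem}
Let $K$ be an algebraically closed field, $d\ge3$ and $1\le r<n_1\le\dots\le n_d$. Set $n=n_1$ and $N=n_2\cdots n_d$. Then the variety $\cG_r$ of tensors of format $(n_1,\dots,n_d)$ and geometric rank at most $r$ satisfies
$$\dim\cG_r=r(N+n-r),\qquad\codim\cG_r=(n-r)(N-r).$$
Its components of maximal dimension are exactly the varieties $\cF_r^i$ with $n_i=n$, and these are pairwise distinct. Moreover, the tensors in $\cG_r$ of slice rank greater than $r$ form a set of dimension at most $rN$.
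\end{Mtheorem}
\begin{proof}
If $n_i=n$, then $\cF_r^i\subset\cG_r$ is the variety of $n\times N$ matrices of rank at most $r$. It is irreducible of dimension $r(N+n-r)$. For $j\ne i$, the slices of a general element of $\cF_r^i$ in direction $j$ span a space of dimension $\min\big(n_j,\ r\prod_{l\ne i,j}n_l\big)>r$. So these varieties are pairwise distinct.

The variety $\cG_r$ is covered by the finitely many sets of tensors of types $(r_1,\dots,r_d;\rho)$ with $r'=\rho+\sum r_i\le r$. The function $r'(N+n-r')$ is strictly increasing for $0\le r'\le n$. Hence, by Corollary \ref{types}, such a set has dimension less than $r(N+n-r)$ unless $r'=r$, $\rho=0$, only one $r_i$ is nonzero, and $n_i=n$ for this index. In that case it lies in $\cF_r^i$. This proves the assertions about the dimension and the components.

If $T\in\cG_r$ has slice rank greater than $r$, then every type of $T$ has $\rho\ge1$. So the last assertion also follows from Corollary \ref{types}.
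\end{proof}

\begin{rema}
By the last assertion, every component of $\cG_r$ of dimension greater than $rN$ is one of the varieties $\cS(r_1,\dots,r_d)$ with $\sum r_i=r$. Components of other kinds do occur (see Example \ref{cube}), and we do not classify them.
\end{rema}

The {\it partition rank} of $T$ \cite{Nas} is the least $r$ such that $T=\sum_{j=1}^rf_jg_j$, where $f_j$ and $g_j$ are multilinear forms in complementary nonempty sets of arguments. We may assume that $x_d$ is an argument of each $g_j$. Then $Z_d(T)$ contains the common zeros of $f_1,\dots,f_r$. So the geometric rank is at most the partition rank, which is in turn at most the slice rank.

\begin{coro}
Let $1\le r<n$, and let the word ``rank'' mean the geometric, the partition or the slice rank. Then the tensors of rank at most $r$ form a set of codimension $(n-r)(N-r)$. This number is also the maximal dimension of a linear subspace of $\cT$ all of whose nonzero elements have rank greater than $r$.
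\end{coro}
\begin{proof}
The set of tensors of rank at most $r$ lies between the closed cones $\cF_r^1$ and $\cG_r$, both of codimension $(n-r)(N-r)$. A general subspace of this dimension meets $\cG_r$ only at zero, while every larger subspace contains a nonzero element of $\cF_r^1$.
\end{proof}

A tensor $T$ over $\mathbb F_q$ has {\it analytic rank} $\alpha$ if the proportion of $\mathbb F_q$-points of $V_1\times\dots\times V_{d-1}$ lying in $Z_d(T)$ equals $q^{-\alpha}$. The analytic rank does not exceed the partition rank \cite{Lov}.

\begin{coro}
Let $1\le r<n$, and let $\kappa$ be the number of indices $i$ with $n_i=n$. The number of tensors of format $(n_1,\dots,n_d)$ over $\mathbb F_q$ with analytic rank at most $r$ is
$$\big(\kappa+O(q^{-1})\big)\,q^{r(N+n-r)},$$
where the implied constant depends only on the format.
\end{coro}
\begin{proof}
An affine variety over $\overline{\mathbb F}_q$ of dimension $e$, the degrees of whose components sum to $\delta$, has at most $\delta q^e$ points over $\mathbb F_q$. By B\'ezout's inequality, this sum is bounded in terms of the format both for $Z_d(T)$ and for $\cG_r$. So, for large $q$, every tensor of analytic rank at most $r$ lies in $\cG_r$. Conversely, all $\mathbb F_q$-points of the varieties $\cF_r^i$ have analytic rank at most $r$. Each of the $\kappa$ largest components of $\cG_r$ is a determinantal variety with $\big(1+O(q^{-1})\big)q^{r(N+n-r)}$ points. Their pairwise intersections and all other components have smaller dimension.
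\end{proof}

Our last application concerns the map
$$\Phi_k:(V_1\times\dots\times V_d)^k\to V_1\otimes\dots\otimes V_d,\qquad (x_1^j,\dots,x_d^j)_{1\le j\le k}\mapsto\sum_{j=1}^kx_1^j\otimes\dots\otimes x_d^j,$$
whose fibres are the schemes of decompositions into $k$ summands of rank at most one. Maps of this kind become flat for large $k$ by general results on convolutions \cite{GH}, and linear relations among random rank one matrices are studied in \cite{Ran}. The Main Theorem gives the exact threshold.

\begin{coro}\label{flat}
For every $k\ge1$ one has
$$\codim\Phi_k^{-1}(0)=\min_{0\le r\le n}\big((n-r)(N-r)+kr\big).$$
The map $\Phi_k$ is flat if and only if $k\ge N+n-1$. It is flat with reduced and irreducible fibres if and only if $k\ge N+n$.
\end{coro}
\begin{proof}
Write $y^j=(x_1^j,\dots,x_{d-1}^j)$ and $y=(y^1,\dots,y^k)$. For fixed $y$, the expression $\sum_jT(y^j,x_d^j)$ is a bilinear form in $T\in\cT$ and $(x_d^1,\dots,x_d^k)\in V_d^k$. By Lemma \ref{kernels}, the sets $\Phi_k^{-1}(0)$ and
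$$\Lambda=\{(y,T)\mid y^j\in Z_d(T)\mbox{ for all }j\}$$
have the same codimension and the same number of components of maximal dimension. By the Main Theorem, the tensors of geometric rank exactly $r$ form a set of codimension $(n-r)(N-r)$ for each $0\le r\le n$. The part of $\Lambda$ lying over this set has codimension
\begin{equation}\label{piece}
(n-r)(N-r)+kr=nN+r(k-N-n+r).
\end{equation}
This proves the first assertion.

The coordinates of $\Phi_k$ are $nN$ homogeneous polynomials of degree $d$. Such a map is flat if and only if its coordinates form a regular sequence, that is, if and only if $\codim\Phi_k^{-1}(0)=nN$. By \eqref{piece}, this means $k\ge N+n-1$. For $k=N+n-1$ the minimum is attained both at $r=0$ and at $r=1$, so $\Phi_k^{-1}(0)$ is reducible.

Let $k\ge N+n$. Then $\{T=0\}$ is the only component of $\Lambda$ of maximal dimension. The scheme $\Phi_k^{-1}(0)$ is a complete intersection, hence equidimensional, and so it is irreducible. Since $\codim\Lambda=nN$, for general $y$ the only tensor with $(y,T)\in\Lambda$ is $T=0$. For such $y$, the map $\Phi_k$ is a surjective linear function of $(x_d^1,\dots,x_d^k)$. Thus $\Phi_k^{-1}(0)$ has a smooth point, and being an irreducible complete intersection, it is reduced. Finally, filter the coordinate ring of an arbitrary fibre by degree. Since the coordinates of $\Phi_k$ form a regular sequence, the associated graded ring is the coordinate ring of $\Phi_k^{-1}(0)$. This is a domain, so the coordinate ring of the fibre is a domain too.
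\end{proof}

\begin{Ex}\label{cube}
Consider the format $(n,n,n)$ with $n\ge2$.
\begin{enumerate}
\item The tensors of degenerate geometric rank in the sense of \cite{DPW,GL} form the variety $\cG_{n-1}$. It has codimension $n^2-n+1$. Its largest components are the three varieties of tensors that are not concise, that is, whose slices in some direction are linearly dependent.
\item For $n=3$ these three components have dimension $20$. The tensors of type $(1,1,0;0)$ form a set of dimension at most $19$, and the tensors of geometric rank two and slice rank three form a set of dimension at most $18$. The last set contains the primitive tensor $\det(x_1,x_2,x_3)$. So $\cG_2$ has a component that is not of the form $\cS(r_1,r_2,r_3)$.
\item The map $\Phi_k$ is flat exactly for $k\ge n^2+n-1$.
\end{enumerate}
\end{Ex}

\begin{Ex}
Consider the format $(2,\dots,2)$ of order $d\ge3$. The variety $\cG_1$ has dimension $2^{d-1}+1$ and exactly $d$ components of this dimension. This agrees with the result of \cite{Geng} that a tensor of geometric rank one is a product of two multilinear forms. The map $\Phi_k$ is flat exactly for $k\ge2^{d-1}+1$, and its fibres are reduced and irreducible for $k\ge2^{d-1}+2$.
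\end{Ex}

\begin{thebibliography}{99}

\bibitem{AL} M.~D. Atkinson, S. Lloyd, Primitive spaces of matrices of bounded rank, J. Austral. Math. Soc. Ser. A 30 (1981).

\bibitem{CI} M. Chan, N. Ilten, Fano schemes of determinants and permanents, arXiv:1312.2577.

\bibitem{CY} Q. Chen, K. Ye, Partition rank and analytic rank over finite field, arXiv:2611.30721.

\bibitem{CM} A. Cohen, G. Moshkovitz, Partition and analytic rank are equivalent over large fields, arXiv:2102.10509.

\bibitem{DPW} M. Dole\v{z}\'alek, P. Pielasa, D. Wu, On degenerate geometric rank, arXiv:2607.18898.

\bibitem{Geng} R. Geng, Geometric rank and linear determinantal varieties, arXiv:2201.03615.

\bibitem{GL} R. Geng, J.~M. Landsberg, On the geometry of geometric rank, arXiv:2012.04679.

\bibitem{GH} I. Glazer, Y.~I. Hendel, On singularity properties of convolutions of algebraic morphisms, Selecta Math. 25 (2019).

\bibitem{HK} K. Han, S. Kwak, Analysis on some infinite modules, inner projection, and applications, Trans. Amer. Math. Soc. 364 (2012).

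\bibitem{HL} H. Huang, J.~M. Landsberg, On linear spaces of matrices of bounded rank, arXiv:2306.14428.

\bibitem{KMZ} S. Kopparty, G. Moshkovitz, J. Zuiddam, Geometric rank of tensors and subrank of matrix multiplication, arXiv:2002.09472.

\bibitem{Lov} S. Lovett, The analytic rank of tensors and its applications, arXiv:1806.09179.

\bibitem{Nas} E. Naslund, The partition rank of a tensor and $k$-right corners in $\mathbb F_q^n$, arXiv:1701.04475.

\bibitem{Ran} H. Randriambololona, Linear independence of rank 1 matrices and the dimension of $*$-products of codes, arXiv:1501.05978.

\bibitem{Sl} K. Slavov, The moduli space of hypersurfaces whose singular locus has high dimension, Math. Z. 279 (2015).

\bibitem{Ts} D. Tseng, Collections of hypersurfaces containing a curve, Int. Math. Res. Not. (2020).

\end{thebibliography}
\end{document}
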